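\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{example}[theo]{Example}

\newcommand{\calS}{{\mathcal S}}
\newcommand{\calN}{{\mathcal N}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\bt}{{\mathbf t}}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\bw}{{\mathbf w}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\by}{{\mathbf y}}
\newcommand{\bz}{{\mathbf z}}
\newcommand{\bS}{\bar S}
\newcommand{\bN}{\bar N}
\newcommand{\bSsilly}{\bar S_{\mathrm{silly}}}
\newcommand{\Psilly}{P^{+}_{\mathrm{silly}}}
\newcommand{\Qsilly}{Q^{+}_{\mathrm{silly}}}
\newcommand{\Ascshort}{\mathrm{Asc}^{\mathrm{short}}}
\newcommand{\Ascbottom}{\mathrm{Asc}_{\mathrm{bottom}}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\rmin}{rmin}
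\DeclareMathOperator{\Rne}{Rne}
\DeclareMathOperator{\Rcr}{Rcr}
\DeclareMathOperator{\Lcr}{Lcr}
\DeclareMathOperator{\LRcr}{LRcr}

\begin{document}

\title{One recurrence for matchings and permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eriksen and Sj\"ostrand proved that the positions of right nestings and right
crossings in matchings without left nestings have the same distribution as the
occurrences of certain patterns in permutations, and they found the
noncommutative generating function. We give a short proof of their theorem in
full. Removing the first arc or the smallest entry leads in every case to the
same linear recurrence, and this recurrence telescopes.

A separate argument proves their two conjectures on left crossings.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
The Fishburn numbers count matchings with neither left nor right nestings, and
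Zagier~\cite{Zag} found their generating function
$\sum_{m}\prod_{k=1}^m(1-(1-t)^k)$. Bousquet-M\'elou et al.~\cite{BCDK} showed
that they also count the permutations avoiding a certain bivincular pattern.
Claesson and Linusson~\cite{CL} then observed that forbidding left nestings
alone leaves $n!$ matchings with $n$ arcs, and conjectured that right nestings
in these are distributed like the pattern in permutations.

Eriksen and Sj\"ostrand~\cite{ES} proved much more. They attach to a matching a
word recording where its right nestings and right crossings are, and to a
permutation two words recording its ascents and their types. Their main
theorem, which is Theorem~\ref{th:main} below, says that these words are
equidistributed and gives their generating function. Its proof passes to marked
objects by the sieve principle, encodes three kinds of marked objects as
fillings of partition shapes, cuts the fillings into rectangles, and counts the
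rectangles by a second sieve. Hannah~\cite{Han} gave another sieve argument for
the number of occurrences of the pattern, without positions, and
Levande~\cite{Lev} obtained Zagier's series for a class of inversion tables by
a sign-reversing involution.

What prevents a plain induction is that a new largest entry can destroy an old
pattern: $3$ is the top of an ascent in $132$ but not in $1432$. We therefore
work at the other end. If the \emph{smallest} entry is replaced by a zero, every
other ascent survives. Allowing zeros in the permutation thus gives a recurrence
for its word, one letter at a time, and matchings satisfy the same recurrence.
No marks or fillings are needed, and one subtraction takes the place of the two
sieves.

The statistics, the final formulas and the change of variables in them are due
to Eriksen and Sj\"ostrand, and the encoding of matchings by inversion tables is
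due to Claesson and Linusson. Refining a count by a label to get a recurrence is
a standard device, used for ascent sequences in~\cite{BCDK}. We prove everything
that we use.

Section~\ref{sc:rec} states the recurrence, Sections~\ref{sc:perm}
and~\ref{sc:match} verify it, and Section~\ref{sc:gf} solves it, which completes
the proof. Section~\ref{sc:left} is a supplement on the two conjectures that
end~\cite{ES}.

\section{Weights and labels}\label{sc:rec}
\noindent
Let $[n]=\{1,\dots,n\}$. We work with formal series in noncommuting variables
$\bx,\by,\bz,\bt$ with coefficients in $\mathbb Z[s]$. For disjoint sets
$A,B,C\subseteq[n]$, the word $[\bx^A\by^B\bz^C;\bt]_n$ has length $n$, with
$\bx$, $\by$, $\bz$ at the positions in $A$, $B$, $C$, respectively, and $\bt$
elsewhere.

We will meet three sequences of sets $\calF_1,\calF_2,\dotsc$ in which each
$f\in\calF_k$ has a \emph{size} $n\ge1$, a \emph{label} in $[k]$, and a
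\emph{weight} $\wt(f)$. The weight is a power of $s$ times a word
$c_2(f)\dotsm c_n(f)$ in $\bx,\by,\bz,\bt$, and each $\calF_k$ has finitely many
elements of each size. Let $R_{k,a}$ be the total weight of the elements of
$\calF_k$ with label $a$, and put $R_k=R_{k,1}+\dots+R_{k,k}$.

\begin{lemma}\label{lm:rec}
Fix $k$ and $a\in[k]$. Suppose that exactly one element of $\calF_k$ with label
$a$ has size one, and call its weight $s_{k,a}$. Suppose also that the other
elements $f\in\calF_k$ with label $a$ have the following properties.
\begin{enumerate}
\item[(i)] They are in bijection with $\calF_{k+1}$ by a map $f\mapsto f'$ with
$\wt(f)=s_{k,a}\,c_2(f)\wt(f')$.
\item[(ii)] Those with $c_2(f)\ne\bt$ are in bijection with $\calF_k$ by a map
$f\mapsto f''$ with $\wt(f'')=\wt(f')$, and $c_2(f)$ is $\bx$, $\bz$ or $\by$
according as the label of $f''$ is less than, equal to or greater than $a$.
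\end{enumerate}
Then
\begin{equation}\label{eq:rec}
R_{k,a}=s_{k,a}\Bigl(1+\bt(R_{k+1}-R_k)
+\bx\sum_{b<a}R_{k,b}+\bz R_{k,a}+\by\sum_{b>a}R_{k,b}\Bigr).
\end{equation}
\end{lemma}
\begin{proof}
The element of size one gives the first term, and the elements with
$c_2(f)\ne\bt$ give the last three. The weights $\wt(f')$ sum to $R_{k+1}$ over
all $f$, and to $R_k$ over those with $c_2(f)\ne\bt$. Hence the elements with
$c_2(f)=\bt$ give the second term.
\end{proof}

\section{Permutations and patterns}\label{sc:perm}

\begin{defi}
A \emph{$k$-permutation} of size $n\ge1$ is an arrangement of $1,\dots,n$ and
$k-1$ zeros in a row. The zeros cut it into $k$ possibly empty \emph{segments},
numbered from the left. Its \emph{label} is the number of the segment
containing~$1$.
\end{defi}

The $1$-permutations of size $n$ are the ordinary permutations, and form the set
$\calS_n$. A \emph{right minimum} of a $k$-permutation $\pi$ is a positive entry
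with no smaller entry, zero included, to its right. Their number is
$\rmin(\pi)$.

If $\pi$ has size at least two, let $\pi'$ be the result of subtracting one from
each positive entry. For each $a\in[k]$ this is a bijection from such $\pi$ with
label $a$ to all $(k+1)$-permutations. To invert it, add one to each positive
entry and turn the $a$th zero into a~$1$. The entry $1$ is a right minimum of
$\pi$ exactly when $a=k$, and $i\ge2$ is a right minimum of $\pi$ exactly when
$i-1$ is one of $\pi'$. Thus
\begin{equation}\label{eq:rmin}
s^{\rmin(\pi)}=s_{k,a}\,s^{\rmin(\pi')},\qquad
\text{where $s_{k,k}=s$ and $s_{k,a}=1$ for $a<k$.}
\end{equation}
Likewise $s^{\rmin(\pi)}=s_{k,a}$ for the unique $\pi$ of size one and label $a$.

\subsection{Ascents}
An entry of a $k$-permutation $\pi$ is an \emph{ascent} if it has a smaller left
neighbour, possibly a zero. An ascent $i\ge2$ belongs to
\begin{itemize}
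\item $P(\pi)$ if $i-1$ is to the right of $i$,
\item $\Ascshort(\pi)$ if $i-1$ is the left neighbour of $i$, and
\item $Q(\pi)$ if $i-1$ is further to the left.
\end{itemize}
For $2\le i\le n$, let $c_i(\pi)$ be $\bx$, $\bz$ and $\by$, respectively, in
these cases, and $\bt$ if $i$ is not an ascent. Put
$\wt(\pi)=s^{\rmin(\pi)}c_2(\pi)\dotsm c_n(\pi)$. The first generating function
of~\cite{ES} is then
\[
\bS(\bx,\by,\bz,\bt,s):=\sum_{n\ge1}\sum_{\pi\in\calS_n}s^{\rmin(\pi)}
[\bx^{P(\pi)}\by^{Q(\pi)}\bz^{\Ascshort(\pi)};\bt]_n=\bt R_1.
\]

\begin{prop}\label{pr:S}
With these weights, \eqref{eq:rec} holds with $s_{k,a}$ as in~\eqref{eq:rmin}.
\end{prop}
\begin{proof}
We check the conditions of Lemma~\ref{lm:rec}. Passing to $\pi'$ changes no
comparison that involves an entry greater than $1$, so $c_i(\pi)=c_{i-1}(\pi')$
for $i\ge3$. Together with~\eqref{eq:rmin} this gives~(i).

We have $c_2(\pi)\ne\bt$ exactly when the $1$ of $\pi'$ directly follows a zero.
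Delete this zero to get $\pi''$. Every $k$-permutation arises once in this way.
The entries $2,3,\dots$ of $\pi'$ keep their left neighbours, and the order of
the positive entries is unchanged. So are the right minima, since the entries to
the left of the deleted zero still have the $1$ to their right. Hence
$\wt(\pi'')=\wt(\pi')$.

Let $b$ be the label of $\pi''$. The $1$ of $\pi$ stands at the place of the
$a$th zero of $\pi'$, and the $2$ of $\pi$ stands directly after the place of
the $b$th zero. So $c_2(\pi)$ is $\bx$ if $b<a$, $\bz$ if $b=a$, and $\by$ if
$b>a$. This gives~(ii).
\end{proof}

\begin{example}
The $3$-permutation $\pi=4015023$ has label $2$ and weight $s^2\by\bz\bt\by$.
Both $\pi'=3004012$ and $\pi''=300412$ have weight $s^2\bz\bt\by$. The label of
$\pi''$ is $3>2$, which accounts for the first $\by$.
\end{example}

\subsection{Silly ascents}
Following~\cite{ES}, call a positive entry $j<n$ a \emph{silly ascent} if it has
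no larger left neighbour. If $i-1$ is a silly ascent, then $i$ belongs to
$\Psilly(\pi)$ if it is to the left of $i-1$, and to $\Qsilly(\pi)$ otherwise.
For $2\le i\le n$, now let $c_i(\pi)$ be $\bx$ and $\by$, respectively, in these
cases, and $\bt$ if $i-1$ is not a silly ascent. Again put
$\wt(\pi)=s^{\rmin(\pi)}c_2(\pi)\dotsm c_n(\pi)$. With the new weights,
\[
\bSsilly(\bx,\by,\bt,s):=\sum_{n\ge1}\sum_{\pi\in\calS_n}s^{\rmin(\pi)}
[\bx^{\Psilly(\pi)}\by^{\Qsilly(\pi)};\bt]_n=\bt R_1.
\]

\begin{prop}\label{pr:silly}
With these weights, \eqref{eq:rec} holds with $\bz=\by$ and with $s_{k,a}$ as
in~\eqref{eq:rmin}.
\end{prop}
\begin{proof}
Condition~(i) holds for the same reason as before. This time $c_2(\pi)\ne\bt$
exactly when $1$ is first in its segment of $\pi$. In that case let $\pi''$ be
$\pi'$ without the zero that came from this~$1$. Every $k$-permutation arises
once, since we recover $\pi$ by adding one to each positive entry and inserting
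a $1$ at the start of segment $a$.

The deleted zero was first in $\pi'$ or followed another zero. Its deletion
therefore changes neither the silly ascents nor the right minima, and
$\wt(\pi'')=\wt(\pi')$. The label $b$ of $\pi''$ is the number of the segment of
$\pi$ containing~$2$. As $1$ is first in segment $a$, the letter $c_2(\pi)$ is
$\bx$ if $b<a$ and $\by$ if $b\ge a$. This is~(ii) with $\bz=\by$.
\end{proof}

\section{Matchings and inversion tables}\label{sc:match}
\noindent
A \emph{matching} $M$ of size $n$ is a partition of $[2n]$ into pairs, called
\emph{arcs}. An arc has an \emph{opener} on the left and a \emph{closer} on the
right, and we number the arcs $M_1,\dots,M_n$ by increasing closer. A \emph{left
nesting} consists of two arcs with adjacent openers, one enclosing the other.
Let $\calN_n$ be the set of matchings of size $n$ without left nestings.

If the closers of $M_{i-1}$ and $M_i$ are adjacent, then $i$ belongs to
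\begin{itemize}
\item $\Rne(M)$, the \emph{right nestings}, if $M_i$ opens before $M_{i-1}$,
\item $\LRcr(M)$, the \emph{double crossings}, if the opener of $M_i$ directly
follows that of $M_{i-1}$, and
\item $\Rcr^0(M)$, the \emph{single right crossings}, otherwise.
\end{itemize}
Let $\min(M)$ be the number of openers before the first closer, and put
\[
\bN(\bx,\by,\bz,\bt,s):=\sum_{n\ge1}\sum_{M\in\calN_n}s^{\min(M)}
[\bx^{\Rne(M)}\by^{\Rcr^0(M)}\bz^{\LRcr(M)};\bt]_n.
\]

\begin{defi}
A \emph{$k$-table} of size $n\ge1$ is an integer sequence
$\alpha=(\alpha_1,\dots,\alpha_n)$ with $1\le\alpha_i\le k+i-1$. Its
\emph{label} is $\alpha_1$. For $2\le i\le n$, let $c_i(\alpha)=\bt$ if the
value $k+i-1$ occurs in $\alpha$. Otherwise let $c_i(\alpha)$ be $\bx$, $\bz$ or
$\by$ according as $\alpha_i$ is less than, equal to or greater than
$\alpha_{i-1}$. Put
$\wt(\alpha)=s^{\#\{i\colon\alpha_i=1\}}c_2(\alpha)\dotsm c_n(\alpha)$.
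\end{defi}

The $1$-tables are the inversion tables, and they encode $\calN_n$ as
in~\cite{CL}: put $\alpha_i=j$ if the first closer after the opener of $M_i$ is
that of $M_j$. The arcs with $\alpha_i=j$ supply the run of openers directly
before the $j$th closer. Having no left nestings means that each run is ordered
by increasing $i$, so every $1$-table comes from exactly one $M\in\calN_n$.

The closers of $M_{i-1}$ and $M_i$ are adjacent exactly when the value $i$ is
missing from $\alpha$. Moreover, $M_i$ opens before $M_{i-1}$ exactly when
$\alpha_i<\alpha_{i-1}$, and directly after it exactly when
$\alpha_i=\alpha_{i-1}$. Finally, $\min(M)$ is the number of ones in $\alpha$.
Hence $\bN(\bx,\by,\bz,\bt,s)=\bt R_1$.

\begin{prop}\label{pr:N}
For $k$-tables, \eqref{eq:rec} holds with $s_{k,1}=s$ and $s_{k,a}=1$ for $a>1$.
\end{prop}
\begin{proof}
The table $(a)$ has weight $s_{k,a}$. The longer $k$-tables with label $a$ are
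in bijection with the $(k+1)$-tables by $\alpha'=(\alpha_2,\dots,\alpha_n)$.
Since $a\le k$, a value greater than $k$ occurs in $\alpha$ exactly when it
occurs in $\alpha'$. So $c_i(\alpha)=c_{i-1}(\alpha')$ for $i\ge3$, which
gives~(i).

We have $c_2(\alpha)\ne\bt$ exactly when $k+1$ is missing from $\alpha'$. In
that case subtract one from each entry of $\alpha'$ greater than $k+1$ to get
$\alpha''$. Every $k$-table arises once in this way. The ones and all
comparisons between entries are preserved, and for $i\ge2$ the value $k+i$
occurs in $\alpha'$ exactly when $k+i-1$ occurs in $\alpha''$. Hence
$\wt(\alpha'')=\wt(\alpha')$. The label of $\alpha''$ is $\alpha_2$, which
gives~(ii).
\end{proof}

\begin{example}
The matching $\{\{1,4\},\{2,5\},\{6,7\},\{3,8\}\}$ has the $1$-table
$\alpha=(1,1,3,1)$, of weight $s^3\bz\bt\bx$. The $2$-table $\alpha'=(1,3,1)$
and the $1$-table $\alpha''=(1,2,1)$ both have weight $s^2\bt\bx$.
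\end{example}

\section{Generating functions}\label{sc:gf}
\noindent
Keep $\bt$ and make the invertible linear change of variables
\[
\bu=\bx-\by,\qquad\bv=\by-\bt,\qquad\bw=\bz-\by.
\]
(Written in these variables, $\bS$, $\bSsilly$ and $\bN$ are the series called
$S$, $S_{\mathrm{silly}}$ and $N$ in~\cite{ES}.) A series $G$ is determined by
$\bu G$, so we may write $\bu^{-1}(\bu G)=G$, and similarly for $\bv$. Define
\[
A(s)=1+s\bu(1-s\bw)^{-1},\qquad
H_k=\bu^{-1}\bigl[A(s_{k,k})\dotsm A(s_{k,1})-1\bigr].
\]
This makes sense because every word in the bracket begins with $\bu$.

\begin{lemma}\label{lm:solve}
If \eqref{eq:rec} holds for all $k\ge1$ and $a\in[k]$, then
\[
\bt R_1=\sum_{m=1}^\infty C_1C_2\dotsm C_m,\qquad\text{where }
C_k=\bt\bv^{-1}\bigl[(1-\bv H_k)^{-1}-1\bigr].
\]
\end{lemma}
\begin{proof}
Fix $k$, and for $0\le a\le k$ put
\[
L_a=1+\bt R_{k+1}+\bv R_k+\bu\sum_{b\le a}R_{k,b}.
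\]
Then \eqref{eq:rec} reads $R_{k,a}=s_{k,a}(L_{a-1}+\bw R_{k,a})$, that is,
$R_{k,a}=s_{k,a}(1-s_{k,a}\bw)^{-1}L_{a-1}$. Therefore
\[
L_a=L_{a-1}+\bu R_{k,a}=A(s_{k,a})L_{a-1},
\]
and so $\bu R_k=L_k-L_0=\bu H_kL_0$. Cancelling $\bu$ gives
$R_k=H_k(1+\bt R_{k+1}+\bv R_k)$. Since
$C_k=\bt\sum_{j\ge0}H_k(\bv H_k)^j=\bt(1-H_k\bv)^{-1}H_k$, it follows that
\[
\bt R_k=C_k(1+\bt R_{k+1}).
\]
Iterate this, starting from $k=1$. No $C_k$ has a constant term, so the
remainder $C_1\dotsm C_m\bt R_{m+1}$ contains only words of length greater than
$m$ and tends to zero.
\end{proof}

We arrive at the theorem of Eriksen and Sj\"ostrand~\cite[Theorem~7.6]{ES}. In
the products, $k$ increases from left to right.

\begin{theo}\label{th:main}
With $\bu=\bx-\by$, $\bv=\by-\bt$ and $\bw=\bz-\by$, we have
\begin{multline*}
\bS(\bx,\by,\bz,\bt,1)=\bN(\bx,\by,\bz,\bt,1)\\
=\sum_{m=1}^\infty\prod_{k=1}^m\bt\bv^{-1}
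\Bigl[\bigl(1-\bv\bu^{-1}[(1+\bu(1-\bw)^{-1})^k-1]\bigr)^{-1}-1\Bigr]
\end{multline*}
and
\begin{multline*}
\bS(\bx,\by,\by,\bt,s)=\bSsilly(\bx,\by,\bt,s)=\bN(\bx,\by,\by,\bt,s)\\
=\sum_{m=1}^\infty\prod_{k=1}^m\bt\bv^{-1}
\Bigl[\bigl(1-\bv\bu^{-1}[(1+\bu)^{k-1}(1+s\bu)-1]\bigr)^{-1}-1\Bigr].
\end{multline*}
\end{theo}
\begin{proof}
By Propositions~\ref{pr:S}, \ref{pr:silly} and~\ref{pr:N},
Lemma~\ref{lm:solve} applies to $\bS$, to $\bSsilly$ (with $\bw=0$) and to
$\bN$. The product in $H_k$ is $A(s)A(1)^{k-1}$ for permutations and
$A(1)^{k-1}A(s)$ for matchings. If $s=1$, both equal $(1+\bu(1-\bw)^{-1})^k$. If
$\bz=\by$, then $\bw=0$ and both equal $(1+\bu)^{k-1}(1+s\bu)$.
\end{proof}

Replacing $\bx,\by,\bz,\bt$ by the commuting monomials $xt,yt,zt,t$ gives the
abelianized identities of~\cite[Section~8]{ES}. For instance, $x=0$ and
$y=z=s=1$ give $\bu=-t$ and $\bv=\bw=0$. Then $C_k=tH_k=1-(1-t)^k$, and we
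recover Zagier's series. (The result on components and right maxima
in~\cite[Section~5]{ES} is a separate theorem, which we do not treat.)

\section{Left crossings}\label{sc:left}
\noindent
Nothing above depends on this section. For $M\in\calN_n$, let $\Lcr(M)$ be the
set of $i$ such that the opener of $M_i$ is directly followed by another opener.
The two arcs then necessarily cross. Put $\Rcr(M)=\Rcr^0(M)\cup\LRcr(M)$. For
$\pi\in\calS_n$, let $\Ascbottom(\pi)$ be the set of entries with a larger right
neighbour.

\begin{theo}\label{th:left}
The quadruple $(\Lcr,\Rne,\Rcr^0,\LRcr)$ on $\calN_n$ is equidistributed with
$(\Ascbottom,P,Q,\Ascshort)$ on $\calS_n$. The triple $(\Lcr,\Rne,\Rcr)$ on
$\calN_n$ is equidistributed with $(\Ascbottom,\Psilly,\Qsilly)$ on $\calS_n$.
\end{theo}

The second statement is Conjecture~9.2 of~\cite{ES}. The first becomes their
Conjecture~9.3 when $i-1$ is removed from the first set for each $i$ in the
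last set. The proof uses the encoding of permutations due to Fran\c{c}on and
Viennot~\cite{FV}, which Nunge~\cite{Nun} has linked to inversion tables for
related statistics. It does not keep track of $s$, and gives no formula for the
generating function.

\begin{proof}
A \emph{history} consists of sets $D,E\subseteq[n]$ of equal size and integers
$r_1,\dots,r_n$ with
\[
1\le r_i\le h_i:=\#(D\cap[i])-\#(E\cap[i-1]).
\]
For $2\le i\le n$, let $c_i=\bt$ if $i\in D$. For $i\notin D$, let $c_i=\bx$ if
$r_i<r_{i-1}$, let $c_i=\bz$ if $r_i=r_{i-1}$ and $i-1\notin E$, and let
$c_i=\by$ otherwise. It suffices to put each of the three families in bijection
with histories so that the letters $c_i$ are preserved (with $\bz=\by$ in the
silly case) and $[n]\setminus E$ is $\Lcr$ or $\Ascbottom$.

\emph{Matchings.} Given a $1$-table $\alpha$, let $D$ be its set of values and
$E$ the set of positions where a value occurs for the last time. Then
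$[n]\setminus E=\Lcr(M)$. Exactly $h_i$ values in $[i]$ occur among
$\alpha_i,\dots,\alpha_n$. List them increasingly, and let $r_i$ be the rank of
$\alpha_i$ in the list.

Conversely, given a history, start with an empty list. At step $i$, append $i$
if $i\in D$, let $\alpha_i$ be the $r_i$th element, and remove that element if
$i\in E$. The list ends up empty, so each element of $D$ is used and is removed
at its last use. The two maps are therefore inverse. If $i\notin D$, the list
for $\alpha_i$ is the list for $\alpha_{i-1}$, with $\alpha_{i-1}$ removed when
$i-1\in E$. So the letters agree.

\emph{Silly ascents.} In $\pi\in\calS_n$, replace each maximal block of adjacent
entries greater than $i$ by a \emph{slot} $\circ$. For $i=0$ this gives a single
slot, and step $i$ replaces one slot by $i$, ${\circ}\,i$, $i\,{\circ}$ or
${\circ}\,i\,{\circ}$. Conversely, each sequence of $n$ such steps that leaves
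no slot comes from exactly one permutation, namely the one it produces, since
slots are never adjacent and each is eventually filled with larger entries.

Let $D$ consist of $1$ and those $i+1$ for which step $i$ creates a slot on the
left. Let $E$ consist of those $i$ for which it creates none on the right, so
that $[n]\setminus E=\Ascbottom(\pi)$. There are $h_i$ slots before step $i$ and
$\#D-\#E$ after step $n$. Letting $r_i$ be the rank from the left of the slot
used at step $i$, we get a bijection with histories. The entry $i-1$ is a silly
ascent exactly when $i\notin D$. In that case it has $r_{i-1}-1$ slots to its
left after step $i-1$, so $i$ lands to its left exactly when $r_i<r_{i-1}$.

\emph{Ascents.} Apply the same construction to $\pi$ with $\infty$ placed in
front. Now the row always begins with a slot, and only this slot survives step
$n$. Define $E$ as before, but let $D$ consist of those $i$ for which step $i$
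creates a slot on the left. These are the non-ascents of $\pi$. The first slot
is available at step $i$ only if $i\in D$, so in either case $h_i$ slots are
available, and $1+\#D-\#E$ slots remain after step $n$. Letting $r_i$ be the
rank of the slot used among those available, we again get a bijection with
histories.

After step $i-1$, the entry $i-1$ has $r_{i-1}$ slots to its left, and it is
directly followed by a slot exactly when $i-1\notin E$. An entry $i\notin D$
takes the left end of slot number $r_i+1$. So the letters agree here too.
\end{proof}

\end{document}
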